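\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\VDS}{V_{\mathrm{DS}}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\title[A short proof of ballistic motion]{A short proof of ballistic motion for interfaces in a field of random obstacles}
\author{Claude}
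\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dondl and Scheutzow showed that, in the semi-discrete quenched Edwards--Wilkinson model with independent obstacles having an exponential moment, a large driving force moves the interface at positive speed. We prove this by counting lattice functions in a box and applying Jensen's inequality. The resulting velocity bound does not depend on the dimension. A weighted count of the same length gives their explicit formula for the velocity, with one constant corrected. The formula as originally stated follows whenever the exponent of the moment is at least $1/2$, and we show by an example that it is false for small exponents.
\end{abstract}
\maketitle

\section{Introduction and the main result}
\label{sec:intro}

This note concerns an elastic interface pushed by a constant force through a frozen random medium. Dondl and Scheutzow~\cite{DS17} proved that a sufficiently strong force produces a positive velocity in every dimension, even though the obstacles may be unbounded. We give a short elementary proof of their theorem, and we correct one constant in its statement.

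For $d\in\N$ and $F\ge0$, the heights $u_i(t)$, $i\in\Z^d$, of the interface solve
\begin{equation}
\label{eq:model}
\dot u_i=\Delta u_i-f_i(u_i)+F,\qquad u_i(0)=0,
\end{equation}
where $\Delta u_i=\sum_{\|k-i\|_1=1}(u_k-u_i)$. The obstacle forces $f_i\colon\R\to[0,\infty)$ are independent and identically distributed random functions. The values of a single $f_i$ at different heights may be dependent and may have different laws.

We keep the standing assumptions of~\cite{DS17}. Once rapidly growing solutions are excluded, \eqref{eq:model} has a unique solution. This solution is measurable, satisfies $\dot u_i\ge0$, and obeys the comparison principle. The obstacle strength near the height $j\in\N_0$ is the random variable
$$
\bar f_i(j):=\Big\lceil\sup_{\abs{y-j}\le 1/2}f_i(y)\Big\rceil .
$$

\begin{theorem}
\label{thm:main}
Suppose that $\beta:=\sup_{j\in\N_0}\E\,\e^{\lambda\bar f_0(j)}<\infty$ for some $\lambda>0$. Then, for all $F\ge0$ and $t>0$,
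$$
\E\dot u_0(t)\ge V(F)\qquad\text{and}\qquad \E\frac{u_0(t)}{t}\ge V(F),
$$
where $V$ is either of the non-negative, non-decreasing and unbounded functions
\begin{align*}
V_1(F)&=\Big(F-\frac1\lambda\log\big(\e\beta(F+3)\big)\Big)^+,\\
V_2(F)&=\sup_{\mu>\lambda}\frac1\mu\Big(\lambda(\floor F-2d)-\log\beta-\log\Big(\frac1{\mu-\lambda}+\frac1{1-\e^{-\lambda}}\Big)\Big).
\end{align*}
\end{theorem}

The idea behind $V_1$ is as follows. On average the Laplacian vanishes, so the mean velocity is $F$ minus the mean obstacle force. Since $\dot u_i\ge0$ and $f_i\ge0$, we also have $\Delta u_i\ge-F$. In a box of $n$ sites only about $(\e F)^n$ rounded interfaces satisfy this constraint, and they form a deterministic set. A union bound over this set shows that the mean obstacle force is at most of order $\log F$. The bound $V_2$ comes from a weighted count. The two proofs are independent, and either one establishes ballistic motion for large $F$.

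\begin{remark}
\label{rem:DS}
Theorem~1.1 of~\cite{DS17}, which we quote from the arXiv version, makes two assertions. The first is that the conclusion holds for some non-decreasing $V\not\equiv0$ depending only on $\lambda$ and $\beta$. The function $V_1$ is such a function, simultaneously for all $d$. The second is that one may take
$$
\VDS(F)=\sup_{\mu>\lambda}\frac1\mu\Big(\lambda(\floor F-2d)-\log\beta-\max\Big\{\log\frac2{\mu-\lambda},\log2\e\Big\}\Big).
$$
This second assertion is false in general, and $V_2$ is its corrected form. The next two statements make this precise.
\end{remark}

\begin{corollary}
\label{cor:DS}
Theorem~\ref{thm:main} holds with $V=\VDS$ if $\lambda\ge1/2$. For arbitrary $\lambda$, it holds at every $F$ with $\VDS(F)\ge(1-\e^{-\lambda})^{-1}$.
\end{corollary}

\begin{proposition}
\label{prop:example}
For every $d\in\N$ and $0<\lambda\le1/(30d)$ there are a force $F$ and obstacles satisfying all the assumptions above such that $\VDS(F)>0$, but $u_i(t)$ is bounded uniformly in $i$ and $t$ by a constant.
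\end{proposition}

The first result of this kind is due to Coville, Dirr and Luckhaus~\cite{CDL10}. They ruled out stationary one-dimensional interfaces at large force by describing discretized paths through their second differences, and our count shares that point of view. Dondl and Scheutzow obtained positive speed for $d=1$ in~\cite{DS12} and for all $d$ in~\cite{DS17}. The proof in~\cite{DS17} builds a supermartingale on growing cubes, estimates the number of extensions of an interface across each layer, and concludes with the theorems of Doob and Birkhoff. None of these steps is needed here.

Our proof of $V_2$ does keep two of their ideas. The exponential weight and its geometric sum come from \cite[Section~2]{DS12}, which essentially contains $V_2$ for $d=1$. The observation that the net force at a site determines one neighboring height is used in both papers. We apply it one site at a time in a fixed direction, which makes all dimensions alike. We have not found the argument for $V_1$ in the literature, although its ingredients are standard. Ballisticity criteria for related models have been obtained by renormalization, by Bodineau and Teixeira~\cite{BT15} and by Fischer and Ingmanns~\cite{FI26}.

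Section~\ref{sec:count} contains the two counting lemmas. In Section~\ref{sec:appl} we deduce the theorem and its corollary. The example for Proposition~\ref{prop:example} is given in Section~\ref{sec:example}, and Section~\ref{sec:conc} closes with some remarks.

\section{Counting discrete interfaces}
\label{sec:count}

The estimates in this section take place in a fixed box and do not involve the evolution.

\begin{notation}
For $\ell\in\N$ we write
\begin{itemize}
\item $Q:=\{1,\dots,\ell\}^d$ for the box and $n:=\ell^d$ for its number of sites,
\item $D:=\{0,\dots,\ell+1\}^d$ for the box with one layer added,
\item $e_1,\dots,e_d$ for the unit vectors of $\Z^d$,
\item $A\in\N$ for a bound on the heights, which will not depend on $\ell$.
\end{itemize}
\end{notation}

\begin{lemma}
\label{lem:count}
Let $K\ge0$. Let $W$ be the set of functions $w\colon\Z^d\to\frac1d\Z\cap[0,A]$ with $w=A$ outside $Q$ and $\Delta w_i\ge-K$ for all $i\in Q$. Then
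$$
\abs W\le\big(\e\,(K+1+2dA/\ell)\big)^n .
$$
\end{lemma}

\begin{proof}
We encode $w\in W$ by the non-negative integers $k_i=\floor{\Delta w_i+K}$, $i\in Q$.

The code determines $w$. Suppose that $w\ne w'$ have the same code, and put $z=w-w'$. Then $\abs{\Delta z_i}<1$ on $Q$ and $z=0$ outside $Q$, and we may assume that $\max z>0$. Among the maximum points of $z$, choose a site $i$ with the largest coordinate sum. At the $d$ neighbors $i+e_r$ the function $z$ is at most $z_i-1/d$, and at the other neighbors it is at most $z_i$. Hence $\Delta z_i\le-1$, a contradiction.

In $\sum_{i\in Q}\Delta w_i$ all terms cancel except those from the $2d\ell^{d-1}$ edges leaving $Q$. Therefore $\sum_{i\in Q} k_i\le R:=n(K+2dA/\ell)$, and the number of codes is at most $\binom{n+\floor R}{n}\le(\e(n+R)/n)^n$.
\end{proof}

In the second lemma we drop the constraint and instead penalize a positive net force.

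\begin{lemma}
\label{lem:weight}
Let $G\in\Z$ and $\mu>\lambda$. For $w\colon D\to\{0,\dots,A\}$ and $i\in Q$ put
$$
\xi_i(w):=\Delta w_i-\bar f_i(w_i)+G,\qquad
h_i(w):=\exp\big\{\lambda(\Delta w_i+G)-\mu\,\xi_i(w)^+\big\}.
$$
Then $Y:=\sum_w\prod_{i\in Q}h_i(w)$ satisfies
$$
\E Y\le(\beta S)^n(A+1)^{\abs D-n},\qquad\text{where }S:=\frac1{\mu-\lambda}+\frac1{1-\e^{-\lambda}}.
$$
\end{lemma}

\begin{proof}
We have $h_i=\e^{\lambda\bar f_i(w_i)}\,\e^{\lambda\xi_i-\mu\xi_i^+}$. If only the variable $w_{i+e_1}$ is changed, then $\bar f_i(w_i)$ stays fixed and $\xi_i$ runs through distinct integers. Thus, whatever the other variables are,
\begin{equation}
\label{eq:onesite}
\sum_{w_{i+e_1}=0}^{A}\E h_i(w)\le\beta\sum_{k\in\Z}\e^{\lambda k-\mu k^+}
=\beta\Big(\frac1{\e^{\mu-\lambda}-1}+\frac1{1-\e^{-\lambda}}\Big)\le\beta S .
\end{equation}
By independence, $\E Y=\sum_w\prod_{i\in Q}\E h_i(w)$. We go through the sites $i\in Q$ in order of decreasing first coordinate, breaking ties arbitrarily. At site $i$ we sum over $w_{i+e_1}$ and use~\eqref{eq:onesite} to replace this sum and the factor $\E h_i$ by $\beta S$. This is legitimate, because every other factor containing $w_{i+e_1}$ belongs to a site with larger first coordinate and has already been removed. After $n$ steps no factor is left, and each of the remaining $\abs D-n$ variables takes $A+1$ values.
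\end{proof}

\section{Application to the evolution problem}
\label{sec:appl}

It remains to round the solution, so that it contributes one term to a sum whose expectation we know how to bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t>0$, omit it from the notation, and set $A=\ceil{Ft}+1$. We have $0\le u_i\le Ft$, by $\dot u_i\ge0$ and comparison with the supersolution $Ft$. By~\eqref{eq:model}, $\dot u_i$ and $f_i(u_i)$ are then bounded as well. By uniqueness, shifting the obstacles shifts the solution, so the laws of $u_i$ and $\dot u_i$ do not depend on $i$. In particular $\E\Delta u_i=0$, and with $v:=\E\dot u_0$ we get $\E f_i(u_i)=F-v$.

\smallskip
\emph{The bound $V_1$.} Define
$$
w_i=\tfrac1d\floor{d\big(u_i+\tfrac12\big)}\in[0,A].
$$
Then $\floor{w_i}=\floor{u_i+\frac12}$ is a nearest integer to $u_i$, so $f_i(u_i)\le\bar f_i(\floor{w_i})$. All the errors $w_i-u_i$ lie in one interval of length $1/d$. Hence $\Delta w_i\ge\Delta u_i-2\ge-F-2$. Raising $w$ to $A$ outside $Q$ can only increase $\Delta w$ on $Q$, and it produces an element of the set $W$ of Lemma~\ref{lem:count} with $K=F+2$. Therefore
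$$
\exp\Big\{\lambda\sum_{i\in Q}f_i(u_i)\Big\}\le\sum_{x\in W}\prod_{i\in Q}\e^{\lambda\bar f_i(\floor{x_i})} .
$$
The set $W$ is deterministic, so by independence the right-hand side has expectation at most $\abs W\beta^n$. Jensen's inequality and Lemma~\ref{lem:count} give
$$
\lambda(F-v)\le\log\beta+\log\big(\e\,(F+3+2dA/\ell)\big).
$$
Letting $\ell\to\infty$, and recalling that $v\ge0$, we obtain $v\ge V_1(F)$.

\smallskip
\emph{The bound $V_2$.} Now take $w_i=\floor{u_i+\frac12}$ and $G=\floor F-2d$, and fix $\mu>\lambda$. Since $\Delta w_i\le\Delta u_i+2d$ and $\bar f_i(w_i)\ge f_i(u_i)$, we have $\xi_i(w)\le\dot u_i$. As $\dot u_i\ge0$, also $\xi_i(w)^+\le\dot u_i$. Keeping only the term of $Y$ that belongs to $w|_D$, we find
$$
\exp\Big\{\sum_{i\in Q}\big(\lambda(\Delta w_i+G)-\mu\dot u_i\big)\Big\}\le Y .
$$
The $w_i$ all have the same law, so $\E\Delta w_i=0$. Jensen's inequality and Lemma~\ref{lem:weight} give
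$$
\lambda G-\mu v\le\log(\beta S)+\big((1+2/\ell)^d-1\big)\log(A+1).
$$
Letting $\ell\to\infty$ and taking the supremum over $\mu$, we obtain $v\ge V_2(F)$.

\smallskip
Integration in time yields the bounds on $\E u_0(t)/t$. The function $V_1$ is non-decreasing on $[0,\infty)$ because it is convex and non-negative there and vanishes at $0$. Letting $\mu\to\infty$ shows that $V_2\ge0$. The other stated properties of $V_1$ and $V_2$ are evident.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:DS}]
Put $c=(1-\e^{-\lambda})^{-1}$. If $\lambda\ge1/2$, then $c<\e$. Hence $S\le\max\{2/(\mu-\lambda),2\e\}$ for every $\mu>\lambda$, and $V_2\ge\VDS$.

For general $\lambda$, suppose that $a:=\VDS(F)\ge c$, and write $y=\lambda(\floor F-2d)-\log\beta$. For each $b\in(0,a)$ the definition of $\VDS$ provides an $\varepsilon>0$ with
$$
y\ge(\lambda+\varepsilon)b+\log(2/\varepsilon)\ge\lambda b+1+\log 2b ,
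$$
where we used $\varepsilon b-\log(\varepsilon b)\ge1$. Thus $y\ge\lambda a+1+\log 2a$. For $\mu=\lambda+1/a$ we have $S=a+c\le2a$, and so $V_2(F)\ge(\lambda a+1)/\mu=a$.
\end{proof}

\section{An example of pinning}
\label{sec:example}

We place a single obstacle at a random height in each column. The exponential moment at a given height takes into account that the obstacle is unlikely to be there, while the interface can bend so as to meet all the obstacles. The same mechanism underlies the supersolutions of Dondl, Jesenko and Scheutzow~\cite{DJS21,DJS22}.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $L=\floor{1/(2d\lambda)}\ge15$, and let $U_i$, $i\in\Z^d$, be independent and uniform on $\{1,\dots,L\}$. For an integer $F\ge0$, to be chosen below, set
$$
M=F+2d(L-1),\qquad f_i(y)=M\big(1-2\abs{y-U_i}\big)^+ .
$$
The right-hand side of~\eqref{eq:model} is globally Lipschitz on $\ell^\infty(\Z^d)$, and its $i$-th component is non-decreasing in $u_k$ for $k\ne i$. This gives existence, uniqueness, measurability and the comparison principle. Since $f_i(0)=0$, the zero function is a subsolution. Hence $u(s)\ge u(0)$ for all $s\ge0$, and comparison gives $u(t+s)\ge u(t)$. So the standing assumptions hold.

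The field $U$ is a stationary supersolution, because
$$
\Delta U_i-f_i(U_i)+F\le2d(L-1)-M+F=0 .
$$
Consequently $0\le u_i(t)\le U_i\le L$ for all $i$ and $t$.

On the other hand, $\bar f_i(j)$ equals $M$ if $U_i=j$ and $0$ otherwise. Thus $\beta=(\e^{\lambda M}+L-1)/L$, and
\begin{equation}
\label{eq:example}
\lambda(F-2d)-\log\beta=\log L-2d\lambda L-\log\big(1+(L-1)\e^{-\lambda M}\big).
\end{equation}
As $F\to\infty$, the right-hand side tends to a limit that is at least $\log L-1$. This exceeds $\log2\e$, since $L\ge15>2\e^2$. For a sufficiently large $F$, the choice $\mu=\lambda+1$ therefore shows that $\VDS(F)>0$.
\end{proof}

For instance, take $d=1$, $\lambda=1/100$ and $F=500$. Then $L=50$, $M=598$ and $\beta<9$, so that $\VDS(F)>1$. Yet the interface never rises above height $50$.

\begin{remark}
The gap in~\cite{DS17} lies in the rounding step. Lemma~2.2 of that paper applies only to functions with $\xi_i(w)\ge0$ at all sites. The rounded solution need not have this property, since $\bar f_i(w_i)$ can be much larger than $f_i(u_i)$. Admitting negative values of $\xi_i$ is what produces the term $(1-\e^{-\lambda})^{-1}$ in~\eqref{eq:onesite}, and this term is indeed present in~\cite{DS12}.

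Its size is correct. We have $V_2(F)>0$ as soon as $\lambda(\floor F-2d)-\log\beta$ exceeds $\log(1+1/\lambda)$. By~\eqref{eq:example}, this quantity can equal $\log(1/\lambda)-O(1)$ for a pinned interface, as $\lambda\to0$ with $d$ fixed.
\end{remark}

\section{Conclusions}
\label{sec:conc}

We have derived ballistic motion from a first moment estimate in a single box. The evolution enters only through three facts at a fixed time: the heights are bounded, their law is shift invariant, and the velocities are non-negative.

We have not decided whether the uncorrected bound $\VDS$ holds when both $1/(30d)<\lambda<1/2$ and $0<\VDS(F)<(1-\e^{-\lambda})^{-1}$. The bounds $V_1$ and $V_2$ hold without restriction. Our proof, like the original one, relies on the exponential moment. Some moment condition is to be expected, since in a fully discrete one-dimensional model an infinite second moment leads to pinning at every force~\cite{DJS22}.

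\end{document}
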